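# Nearly Tight Bounds for Curve Reconstruction from ε-samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that reconstructs a curve in the plane from any $0.701$-sample, and a curve in $\mathbb R^d$ from any $0.675$-sample. It takes $O(n\log n)$ time in every fixed dimension. The best earlier guarantee was for $0.66$-samples, with quadratic running time for $d\ge3$. We also construct a $0.702$-sample in the plane and a $0.683$-sample in $\mathbb R^3$ that each have two different reconstructions; the best earlier example was a $0.72$-sample. This determines the optimal sampling constant to within $0.001$ in the plane and $0.008$ in all higher dimensions, and shows that it depends on the dimension.

## 1 Introduction

In *curve reconstruction*, the input is a finite subset $\mathcal S$ of an unknown union $\mathcal C$ of closed curves in $\mathbb R^d$. The task is to compute the graph $G_{\mathcal C}(\mathcal S)$ that joins points which are consecutive along $\mathcal C$. The standard assumption, due to Amenta, Bern and Eppstein [1], is that $\mathcal S$ is an *$\epsilon$-sample*: the distance from each point of $\mathcal C$ to $\mathcal S$ is less than $\epsilon$ times its distance to the medial axis. A larger $\epsilon$ permits a sparser sample.

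The Crust algorithm of [1] is correct in the plane for $\epsilon<0.252$. Dey and Kumar [4] reached $\epsilon<1/3$ in all dimensions with NN-Crust, and Ohrhallinger, Mitchell and Wimmer [10] reached $\epsilon<0.47$ in the plane. Bjerkevik [2] proved that $\epsilon=0.66$ suffices in all dimensions, with running time $O(n\log n)$ for $d=2$ and $O(n^2)$ in general. The same paper shows that a $0.72$-sample need not determine the graph. We know of no later improvement of either constant.

For surfaces, Shewchuk [11] and Khoury [7] have recently weakened the sampling condition under which the restricted Delaunay triangulation has the right topology. That triangulation is defined using the surface as well as the sample.

### 1.1 Our contributions

Let $\epsilon_d$ be the supremum of those $\epsilon$ for which every $\epsilon$-sample in $\mathbb R^d$ determines its graph. By [2], $0.66\le\epsilon_d\le0.72$. We prove
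$$0.701\le\epsilon_2\le0.702,\qquad\qquad 0.675\le\epsilon_d\le0.683\quad(d\ge3).$$
In particular $\epsilon_3<\epsilon_2$. We do not determine the exact values.

Both lower bounds come from one algorithm, which runs in $O(n\log n)$ time for every fixed $d$. In [2] and [4], each sample point chooses its neighbors on its own. Our algorithm instead inserts edges in a global order, so that a first mistake would constrain the curve at both ends of the wrong edge. In the plane we play the two ends against each other. The configuration that comes closest to surviving this argument suggests our planar counterexample, and a twisted version gives the one in $\mathbb R^3$.

The local analysis builds on [2], from which we take the use of midpoints, the idea of testing triples for compatibility, and the connectedness argument behind Lemma 5. Empty tangent balls like those given by Lemma 2(i) are used for surfaces in [7, 8]. Well-separated pairs were used to speed up surface reconstruction by Funke and Ramos [6].

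Section 2 fixes notation, Section 3 proves the main theorem, and Section 4 gives the counterexamples. Some calculations are deferred to Appendix A.

## 2 Definitions and notation

Let $\mathcal C\subset\mathbb R^d$ be a finite disjoint union of simple closed curves, and let $\mathcal S\subset\mathcal C$ be a finite set of *sample points*. We write $|xy|$ for distance, $\overline{xy}$ for a segment, and $B_x(r)$ for a closed ball.

The *medial axis* $\mathcal M$ consists of the points with more than one closest point in $\mathcal C$. Every other point $x$ has a unique closest point $\operatorname{cl}(x)$. For $p\in\mathcal C$, let $\operatorname{lfs}(p)$ and $d_p$ be the distances from $p$ to $\mathcal M$ and to $\mathcal S$. Then $\mathcal S$ is an *$\epsilon$-sample* if $d_p<\epsilon\operatorname{lfs}(p)$ for all $p\in\mathcal C$.

An *edge* is the closure of a component of $\mathcal C\setminus\mathcal S$. We identify it with the corresponding edge of $G_{\mathcal C}(\mathcal S)$, and write $[x,y]$ and $(x,y)$ for its closed and open subarcs.

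If $\mathcal C$ has an $\epsilon$-sample, then $\operatorname{lfs}$ has a positive minimum, that is, $\mathcal C$ has positive reach. A compact topological submanifold without boundary has positive reach if and only if it is $C^{1,1}$; see [9], which reproves a theorem of Lytchak. So $\mathcal C$ has tangents. We also use two facts from [5, Theorem 4.8 (4), (6), (12)]:

- The map $\operatorname{cl}$ is continuous.
- If $x-y$ is normal to $\mathcal C$ at $y$ and $\overline{xy}$ avoids the closure of $\mathcal M$, then $\operatorname{cl}(x)=y$.

We put $\sigma=\arcsin(\epsilon/2)$. Thus $\sigma\approx19.7246^\circ$ for $\epsilon=0.675$, and $\sigma\approx20.5179^\circ$ for $\epsilon=0.701$. Derivatives and Taylor estimates are in radians. Computed decimals are rounded values of explicit expressions, and the inequalities drawn from them hold with more room than the rounding error.

## 3 Proof that 0.675-samples and planar 0.701-samples allow reconstruction

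**Theorem 1.** *Fix $d\ge2$. Let $\epsilon=0.701$ if $d=2$, and $\epsilon=0.675$ if $d\ge3$. Given an $\epsilon$-sample $\mathcal S$ of $\mathcal C\subset\mathbb R^d$ with $n$ points, the algorithm Greedy-compatible computes $G_{\mathcal C}(\mathcal S)$ in $O(n\log n)$ time.*

Time is measured on a real RAM with square roots. The algorithm has two ingredients.

**Candidates.** Callahan and Kosaraju [3] construct, in $O(n\log n)$ time, a binary tree whose leaves are the points of $\mathcal S$, together with $O(n)$ pairs $\{A,A'\}$ of nodes. Viewing nodes as subsets of $\mathcal S$, any two sample points lie on opposite sides of some pair. Moreover, the diameters of $A$ and $A'$ are at most $1/(4\sqrt d)$ times the distance between them.

In each node, select a point minimizing and a point maximizing each coordinate. For each pair $\{A,A'\}$, list all segments from a selected point of $A$ to a selected point of $A'$.

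Next, for each $b\in\mathcal S$, scan the distinct listed segments at $b$ by increasing length. Keep a segment unless it makes an angle less than $45^\circ$ with one already kept in this scan. A *candidate* is a segment kept at both of its ends.

**Weights.** The algorithm maintains a graph $G$ on $\mathcal S$. A candidate $bc$ is *available* if it is not in $G$ and both ends have degree at most one in $G$.

Let $bc$ be available. If $b$ is isolated, put $\chi_b=0$. Otherwise let $a$ be its neighbor in $G$, put $\omega=180^\circ-\angle abc$, and define
$$\chi_b=\arctan\frac{\sin(\omega-\sigma)-\epsilon|ab|/|bc|}{\cos(\omega-\sigma)}\quad\text{if }\omega\le4\sigma,\qquad\chi_b=\infty\quad\text{otherwise}.$$
For $\omega\le4\sigma$ and $|\chi|\le\sigma$, this means that
$$\chi\ge\chi_b\iff\sin(\omega-\sigma-\chi)\le\epsilon\frac{|ab|}{|bc|}\cos\chi.\tag{1}$$
Define $\chi_c$ in the same way, and let $\chi=\max(0,\chi_b,\chi_c)$. The *weight* of $bc$ is $|bc|/(2\cos\chi)$, except in two cases where it is $\infty$:

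- $\chi>\sigma$;
- $d=2$, the points $b$ and $c$ have neighbors in $G$ strictly on opposite sides of the line $bc$, and $\chi_b+\chi_c>0$.

Informally, $\chi$ is the angle by which an edge $bc$ would have to bulge in order to fit the edges already found.

> **Algorithm Greedy-compatible**
>
> 1. Compute the candidates, and let $G$ have no edges.
> 2. Repeat $n$ times: add to $G$ an available candidate of least weight, and update the weights.
> 3. Return $G$.

The selected points are found bottom-up in the tree, and $O(n)$ segments are listed. Only $O(1)$ are kept at each point, so after sorting, the scans take linear time. Each insertion affects $O(1)$ candidates. With a priority queue, the total time is $O(n\log n)$.

For correctness, we study the curve near a sample point in Sections 3.1 and 3.2. In Section 3.3 we show that every missing edge is an available candidate of finite weight. In Sections 3.4 and 3.5 we show that a lightest available candidate is always an edge.

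### 3.1 Basic properties of edges

For $p\in\mathcal C\setminus\mathcal S$, put $B(p)=B_p(d_p/\epsilon)$ and $J(p)=\mathcal C\cap B(p)$. The ball $B(p)$ avoids the closure of $\mathcal M$.

**Lemma 2.**

(i) *If $x\in B(p)$, $y\in J(p)$, and $x-y$ is normal to $\mathcal C$ at $y$, then $\operatorname{cl}(x)=y$.*

(ii) *$J(p)$ is an arc. If $z$ moves along it away from a point $y$, starting in the tangent direction $t$, then $|yz|$ strictly increases and $(z-y)\cdot t>0$.*

*Proof.* Part (i) holds because $\overline{xy}\subset B(p)$. By (i), for $y\in J(p)$ the function $z\mapsto|yz|^2$ has no critical point in $J(p)$ except $y$. Take $y=p$. Every component of $J(p)$ contains a critical point where this function is least, and a closed curve would contain another where it is greatest. So $J(p)$ is an arc, and the monotonicity follows for every $y$. Finally, $(z-y)\cdot t=0$ would give $\operatorname{cl}(z)=y$. ∎

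**Lemma 3.** *Every edge has distinct ends $b,b'$ and a point $q$ with $|qb|=|qb'|=d_q$. The edge lies in $J(q)$. For $p\in(b,q]$ we have $d_p=|pb|$ and $[b,p]\subset J(p)$.*

*Proof.* For $p\notin\mathcal S$, Lemma 2 shows that $\mathcal C\cap B_p(d_p)$ is an arc, and that only its ends can be sample points. So the sample points closest to $p$ are ends of its edge.

Let $q$ maximize $d_q$ on the edge. Both ends of $\mathcal C\cap B_q(d_q)$ are sample points, since otherwise moving $q$ away from its only closest sample point would increase $d_q$. For $p\in(b,q]$ and $z\in[b,p]$, Lemma 2 gives $|pz|\le|pb|\le|qb|=|qb'|\le|pb'|$. ∎

We call $q$ the *midpoint* of the edge and $d_q$ its *half-length*. A point $p\in(b,q]$ is an *arm point at $b$*. Its *radius* is $r_p=|bp|/\epsilon$, the radius of $B(p)$. Every value of $|bp|$ in $(0,d_q]$ occurs.

Given an arm point $p$ at $b$ and another point $y$, *standard coordinates for $(p,y)$* are coordinates on a plane through $b,p,y$, rescaled so that $b=(0,0)$, $p=(\epsilon,0)$, and $y$ lies in the closed upper half-plane. The two points of this plane at distance $1$ from both $b$ and $p$ are
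$$s^\pm=(\sin\sigma,\pm\cos\sigma).$$

### 3.2 Restrictions on angles at a sample point

Parts (ii) and (iv) of the next lemma are versions of [2, Lemma 6 and Proposition 9].

**Lemma 4.** *Let $p$ be an arm point at $b$ on an edge $bb'$ with midpoint $q$.*

(i) *The vector $p-b$ makes an angle at most $\sigma$ with the tangents at $b$ and at $p$, oriented toward $b'$.*

(ii) *If $|sb|=|sp|=r_p$, then $\operatorname{cl}(s)\in(b,p)$ and $[b,p]\subset B_s(r_p)$.*

(iii) *$\angle pbq\le\sigma$ and $\angle qbb'\le\sigma$.*

(iv) *If $y$ is an arm point at $b$ on the other edge at $b$, or the far end of that edge, then*
$$\sin(180^\circ-\sigma-\angle pby)\le\frac{|by|}{2r_p}.$$

*Proof.* (i) Each angle $\theta$ is acute by Lemma 2(ii). If $\theta>\sigma$, some normal line at the point in question contains a point $x$ with $|xb|=|xp|=|bp|/(2\sin\theta)<r_p$. This contradicts Lemma 2(i).

(ii) By Rolle's theorem, the squared distance from $s$ has a critical point in $(b,p)$. By Lemma 2(i), every such point equals $\operatorname{cl}(s)$. So the maximum on $[b,p]$ is attained at the ends.

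(iii) In standard coordinates for $(q,p)$, part (ii) gives $p\in B_{s^-}(1)$, so $\angle pbq\le\sigma$. Applying (i) from both ends gives $\angle bqb'\ge180^\circ-2\sigma$, and the triangle $bqb'$ is isosceles.

(iv) Use standard coordinates for $(p,y)$, and let $t$ be the tangent at $b$ toward $p$. By (i) and (iii), $\angle(t,p)\le\sigma$ and $\angle(-t,y)\le2\sigma$. Projecting $t$ to the plane does not increase these angles. So the projection has argument $\theta\in[-\sigma,\sigma]$, and $y$ has argument $180^\circ+\theta-\beta$ with $|\beta|\le2\sigma$. Put $\delta=\theta+\sigma$. We must show $\sin(\beta-\delta)\le|by|/2$, and may assume $\beta>\delta$.

The ray of argument $90^\circ+\theta$ is normal to $\mathcal C$ at $b$. It leaves $B(p)$ at distance
$$\lambda(\theta)=\sqrt{1-\epsilon^2\cos^2\theta}-\epsilon\sin\theta.$$
The exit point is closer to $b$ than to $y$ by Lemma 2(i), so $|by|\ge2\lambda(\theta)\sin\beta$. We have $\lambda(-\sigma)=1$. Since $\epsilon^2<1/2$,
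$$(\ln\lambda)'=-\frac{\epsilon\cos\theta}{\sqrt{1-\epsilon^2\cos^2\theta}}\ge-1.$$
Also $(\ln\sin)'\ge1$ on $(0,45^\circ]$. Therefore $\sin(\beta-\delta)\le e^{-\delta}\sin\beta\le\lambda(\theta)\sin\beta$. ∎

By (i) and (iii), the chords of the two edges at $b$ form an angle of at least $180^\circ-4\sigma$. In particular, $G_{\mathcal C}(\mathcal S)$ is a simple $2$-regular graph with $n$ edges.

The next lemma isolates an argument from the proof of [2, Lemma 14].

**Lemma 5.** *Let $p$ be an arm point at $b$, let $c\in\mathcal S\setminus\{b\}$, and use standard coordinates for $(p,c)$. If $c\in B_{s^+}(1)$, then $|xc|>\max(0,|xs^-|-1)$ for every $x\in B_p(1)$.*

*Proof.* Suppose this fails for $x$. Since $[b,p]\subset B_{s^-}(1)$, the point $x$ is at least as close to $c$ as to any point of $[b,p]$. So $\operatorname{cl}(x)\notin[b,p]$.

Both $x$ and $s^+$, and hence all points between them, are at least as close to $c$ as to $b$ and to $p$. Thus the connected set $\operatorname{cl}(\overline{s^+x})$ avoids $b$ and $p$. It meets $(b,p)$ by Lemma 4(ii), so it is contained in $(b,p)$, a contradiction. ∎

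For $|bc|\le2$, the hypothesis $c\in B_{s^+}(1)$ is equivalent to
$$\arcsin\frac{|bc|}2-\sigma\le\angle pbc\le180^\circ-\sigma-\arcsin\frac{|bc|}2.\tag{2}$$

**Lemma 6.** *Let $p$ be an arm point at $b$ on an edge $bb'$, and let $c\in\mathcal S\setminus\{b,b'\}$ satisfy $|bc|\le2|bp|$. If $\angle pbc\le109^\circ$, then $|bc|>|bb'|$ and $\angle b'bc<45^\circ$.*

*Proof.* The statement does not involve $\epsilon$, so we may take $\epsilon=0.701$. In standard coordinates, $|bc|\le1.402$. The point $x=(0.24,0.887)$ satisfies $|xp|<1$ and $|xs^-|>1.826$.

The disc $B_p(1)$ contains the sector of radius $1.402$ with arguments in $[0,42^\circ]$, and the sector of radius $0.5$ with arguments in $[0,109^\circ]$. The four points with modulus $0.5$ or $1.402$ and argument $42^\circ$ or $109^\circ$ are within $0.824$ of $x$. Hence so is the annular sector that they span. It follows that $c\in B_p(1)\cup B_x(0.826)$.

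By Lemma 5, (2) must fail. Its upper bound exceeds $114^\circ$ and its lower bound is less than $24^\circ$, so $\angle pbc<24^\circ$.

For the midpoint $q$ we get $\angle qbc<45^\circ$. We can therefore repeat the argument with $q$ in place of $p$, and obtain $\angle qbc<24^\circ$ and $c\in J(q)$. So $c-b$ makes an angle less than $45^\circ$ both with $b'-b$ and with the tangent at $b$ toward $b'$. By Lemma 2(ii), $c$ lies beyond $b'$ on $J(q)$, and $|bc|>|bb'|$. ∎

### 3.3 Edges are candidates of small weight

**Lemma 7.** *Every edge is a candidate. If a candidate $bc$ is not an edge, then $\angle pbc>109^\circ$ for every arm point $p$ at $b$ with $2|bp|\ge|bc|$.*

*Proof.* Let $bb'$ be an edge with midpoint $q$ and half-length $h$, and let $t$ be the unit tangent at $b$ toward $b'$. Take a pair of nodes with $b\in A$ and $b'\in A'$, and let $y\in A\setminus\{b\}$. Then $|by|\le h/(2\sqrt d)$.

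Every normal segment of length $0.4h$ at $b$ lies in $B(q)$. By Lemma 2(i), the angle between $y-b$ and the tangent line therefore has sine at most $|by|/(0.8h)<1/\sqrt d$. By Lemma 6, $y-b$ is close in direction to $-t$ and not to $t$. Some coordinate satisfies $|t_j|\ge1/\sqrt d$, and then $(y-b)_j$ has the sign of $-t_j$ for all such $y$. So $b$ is selected in $A$. Likewise $b'$ is selected in $A'$, so $bb'$ is listed.

By Lemma 6, any other segment at $b$ that is no longer than $bb'$ makes an angle greater than $109^\circ-\sigma$ with it. So $bb'$ is kept at $b$, and similarly at $b'$. The second assertion follows from Lemma 6, since otherwise an edge at $b$ would have caused $bc$ to be discarded. ∎

**Lemma 8.** *If $G\subset G_{\mathcal C}(\mathcal S)$, then every edge $bc$ not in $G$ is available, and its weight is at most its half-length.*

*Proof.* Availability follows from Lemma 7 and $2$-regularity. Let $q$ be the midpoint and $\psi=\angle qbc\le\sigma$, so that the half-length is $|bc|/(2\cos\psi)$.

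Suppose $b$ has a neighbor $a$ in $G$. Then $\omega-\psi\le180^\circ-\angle abq\le3\sigma$, so $\omega\le4\sigma$. Lemma 4(iv) and (1) give $\chi_b\le\psi$. This is also true if $b$ is isolated, and in the same way $\chi_c\le\psi$.

Finally, suppose $d=2$ and the neighbors of $b$ and $c$ are on opposite sides of the line $bc$. One of them, say $a$, is in the same closed half-plane as $q$. Then $180^\circ-\angle abq=\omega+\psi$, and the same reasoning gives $\chi_b\le-\psi$. Hence $\chi_b+\chi_c\le0$. ∎

### 3.4 The lightest candidate is an edge

For the rest of Section 3, let $G$ be a proper subgraph of $G_{\mathcal C}(\mathcal S)$, and suppose that an available candidate $bc$ of least weight is not an edge. Its weight is finite by Lemma 8. Rescale so that the weight is $\epsilon$. Then
$$L:=|bc|=2\epsilon\cos\chi,\qquad\chi=\max(0,\chi_b,\chi_c)\le\sigma.$$

Call an edge *long* if its half-length is at least $\epsilon$, and *short* otherwise. By Lemma 8, all short edges are in $G$. So each of $b$ and $c$ has a long edge.

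Choose a long edge at $b$, and let $p$ be its arm point at $b$ of radius $1$. Let $ba$ be the other edge at $b$. By Lemma 7,
$$P:=\angle pbc>109^\circ.$$
The next lemma says that a large $P$ forces the edge $ba$ to extend far from $b$, at a limited angle from $bc$.

**Lemma 9.**

(i) *If $ba$ is long, then $P<71^\circ+2\sigma$.*

(ii) *Let $\chi'=\chi$; if $ba$ is short and $\chi_b\le-\chi$, the choice $\chi'=-\chi$ is also allowed. Suppose $0<4\kappa\le P-2\sigma-\chi'$. Then $\kappa<\sigma$, and $ba$ has an arm point $m$ at $b$ with $|bm|=2\sin\kappa$ and*
$$180^\circ-6\sigma\le\angle mbc\le180^\circ-\sigma-\chi'-3\kappa.\tag{3}$$

*Proof.* Let $m$ be any arm point at $b$ on $ba$ with $|bm|=2\sin\kappa$ and $\kappa\le\sigma$. Lemma 4(iv) gives $\angle pbm\ge180^\circ-\sigma-\kappa$. The three angles between three vectors sum to at most $360^\circ$, so
$$P+\angle mbc\le180^\circ+\sigma+\kappa.\tag{4}$$
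Thus the upper bound in (3) holds as soon as $\kappa<\sigma$ and $m$ exists.

Suppose $ba$ is long. Taking $\kappa=\sigma$ in (4) and using Lemma 7 proves (i). In (ii) we then have $\kappa<71^\circ/4<\sigma$, so $m$ exists. Lemma 7 for the midpoint of $ba$, together with Lemma 4(iii), gives $\angle mbc>109^\circ-\sigma>180^\circ-6\sigma$.

Suppose $ba$ is short, with midpoint $q$ and half-length $2\sin\kappa^*$, where $\kappa^*<\sigma$. Put $\psi=\angle abq$, and define the acute angle $\alpha$ by
$$\sin\alpha=|ab|/2=2\sin\kappa^*\cos\psi.$$
The edge $ba$ is in $G$ and $\chi'\ge\chi_b$, so (1) gives $\omega\le\sigma+\chi'+\alpha$. Applying Lemma 4(iv) to $y=a$ and to $y=q$ gives
$$180^\circ-\angle abp\le\sigma+\min(\alpha,\kappa^*+\psi).$$
Since $P\le\omega+(180^\circ-\angle abp)$, we get
$$P-2\sigma-\chi'\le\alpha+\min(\alpha,\kappa^*+\psi).$$

If $\psi\ge\kappa^*$, then $\alpha\le2\kappa^*$. If $\psi<\kappa^*$, then $\psi+\alpha\le3\kappa^*$, because $\psi+\arcsin(2\sin\kappa^*\cos\psi)$ increases with $\psi$. In both cases the right-hand side is at most $4\kappa^*$. So $\kappa\le\kappa^*$ and $m$ exists. Finally, $\angle abm\le2\sigma$ and $\omega\le4\sigma$ give the lower bound in (3). ∎

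For $\epsilon=0.675$, we compare (3) with two discs excluded by Lemma 5. Define
$$\Theta_1(L)=83.18^\circ+\arccos\frac{L^2+0.8223^2-0.774^2}{2\cdot0.8223\,L},$$
$$\Theta_2(\ell)=90^\circ-\sigma+\arccos\frac{\ell^2+1-(2\cos\sigma-1)^2}{2\ell},$$
and put
$$\kappa=\frac{\Theta_1(L)-2\sigma-\chi}4,\qquad\ell=\frac{\epsilon L}{2\sin\kappa},\qquad E=\Theta_2(\ell)+3\kappa+\chi+\sigma-180^\circ.\tag{5}$$

**Lemma 10.** *Let $\epsilon=0.675$, $0\le\chi\le\sigma$ and $L=2\epsilon\cos\chi$. Then $\Theta_1(L)<180^\circ-\sigma-\arcsin(L/2)$, $\kappa>0$, $1.2<\ell<1.67$, and $E>0$.*

The proof is in Appendix A.1.

**Proposition 11.** *For $\epsilon=0.675$, every available candidate of least weight is an edge.*

*Proof.* In standard coordinates for $(p,c)$, let $x$ have modulus $0.8223$ and argument $83.18^\circ$. Then $|xp|^2\approx0.999977$ and $|xs^-|\approx1.774095$. Suppose $P\le\Theta_1(L)$. Since $P>109^\circ$, the law of cosines gives $|xc|\le0.774$, and (2) holds by Lemma 10. This contradicts Lemma 5.

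So $P>\Theta_1(L)$, and Lemma 9 provides an arm point $m$ for the value of $\kappa$ in (5). In standard coordinates for $(m,c)$, the point $c$ has modulus $\ell$. Lemma 5 with $x=s^+$ shows that $c\notin B_{s^+}(2\cos\sigma-1)$. On the circle of radius $\ell$, this disc covers all arguments from $50^\circ$ to $\Theta_2(\ell)$, because the arccosine in $\Theta_2$ exceeds $25^\circ$.

The lower bound in (3) is greater than $61^\circ$, so $\angle mbc>\Theta_2(\ell)$. The upper bound in (3) now gives $E<0$, contradicting Lemma 10. ∎

### 3.5 Using both ends in the plane

Now let $d=2$ and $\epsilon=0.701$, and place $b=(0,0)$ and $c=(L,0)$. Everything said about $b$ also applies to $c$.

The tangent at $b$ toward $p$ makes an angle greater than $109^\circ-\sigma$ with $c-b$. Letting $\kappa\to0$ in (3), we see that the opposite tangent makes an angle of at least $180^\circ-6\sigma$ with $c-b$. Both bounds exceed $2\sigma$. By Lemma 4, the arm points and far end of one edge at $b$ therefore lie strictly above the line $bc$, and those of the other edge lie strictly below it.

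For any edge $bb'$, the finiteness of $\chi_b$ and Lemma 7 give
$$\angle b'bc\ge180^\circ-4\sigma>97^\circ\ \text{ if it is short},\qquad\angle b'bc>109^\circ-\sigma>88^\circ\ \text{ if it is long}.\tag{6}$$

Suppose $u$ and $v$ are arm points of radius $1$ at $b$ and $c$, both above the line. Write $\angle ubc=\bar P+\Delta$ and $\angle vcb=\bar P-\Delta$. In complex notation $v-u=L-2\epsilon e^{i\Delta}\cos\bar P$, so
$$|uv|\le L-2\epsilon\cos\bar P.\tag{7}$$

**Lemma 12.** *Let $u$ and $v$ be arm points at $b$ and $c$ on the same side of the line $bc$. If one of them lies on a short edge, or both have radius $1$, then $B(u)\cap B(v)=\emptyset$.*

*Proof.* Let $u$ and $v$ lie above the line, on edges $bb'$ and $cc'$. If the balls meet, they cover $\overline{uv}$. Then $\operatorname{cl}(\overline{uv})$ contains an arc $\gamma$ from $u$ to $v$.

Suppose $\gamma$ leaves $u$ toward $b$. Since $bc$ is not an edge, $\gamma$ contains the whole of the other edge at $b$. That edge has a point $y$ below the line with $\angle ybc>90^\circ$: its midpoint if it is long, and its far end if it is short. Now $y\cdot u<0$ by Lemma 4, and $y\cdot v<0$ because $v$ lies in the first quadrant. So all of $\overline{uv}$ is closer to $b$ than to $y$, which contradicts $y\in\gamma$. The same holds at $v$. Hence $\gamma$ leaves $u$ through $b'$ and reaches $v$ through $c'$.

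Some point of $\overline{uv}$ is thus closer to $b'$ than to $b$, while $u$ is not. This and the corresponding fact at $c$ give
$$(b-b')\cdot(v-u)<0,\qquad(c'-c)\cdot(v-u)<0.$$
If one of the edges is short, then $\angle b'bc+\angle c'cb>180^\circ$ by (6). So $c-b$ is a positive combination of $b-b'$ and $c'-c$, and $(c-b)\cdot(v-u)<0$. This is impossible, since $|ub|\le|uc|$ and $|vc|\le|vb|$.

Suppose instead that both radii are $1$. Let $\theta_u$ be the angle at $u$ between $v-u$ and the tangent pointing into $\gamma$, and define $\theta_v$ symmetrically. Every $y\in\gamma\setminus\{u\}$ is closer than $u$ to some point of $\overline{uv}$, so $(y-u)\cdot(v-u)>0$. Hence $\theta_u\le90^\circ$, and likewise $\theta_v\le90^\circ$.

The argument $\psi$ of $v-u$ satisfies $|\psi|<30^\circ$. By Lemma 4(i),
$$\theta_u\ge\angle ubc-\sigma-\psi,\qquad\theta_v\ge\angle vcb-\sigma+\psi.$$
Adding these gives $\bar P\le90^\circ+\sigma$, so $|uv|\le2\epsilon(1+\sin\sigma)<1.9$ by (7). It also shows that one of the two angles, say $\theta_u$, exceeds $109^\circ-\sigma>88^\circ$. By Lemma 2(i), $v$ is outside both unit discs tangent to $\mathcal C$ at $u$. So $|uv|\ge2\sin\theta_u>1.9$, a contradiction. ∎

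We will apply Lemma 12 to the points $m$ from Lemma 9. Points within distance $\epsilon$ of $c$ are seen from $b$ at an angle less than $33^\circ$ from $c$, whereas $\angle mbc>56^\circ$. So rotating $m$ about $b$ away from $c$ increases its distance to all such points on its side of the line.

Consequently, *after applying Lemma 12, we may rotate each $m$ together with its disc until the upper bound in (3) is an equality*, and the discs stay disjoint. If $4\kappa=P-2\sigma-\chi'$, the rotated disc reaches from $b$ in the direction of $c$ as far as the abscissa
$$f(P,\chi')=\frac2\epsilon\sin\frac{P-2\sigma-\chi'}4+\sin\frac{P+\chi'}2-\sin(P-\sigma).$$
The disc $B(p)$ reaches as far as $1+\epsilon\cos P$. Put
$$g(P,\chi')=1+\epsilon\cos P+f(P,\chi'),\qquad P_0=90^\circ+\arcsin(1/\epsilon-\cos\chi).$$
Note that $115.2^\circ<P_0<119.4^\circ$.

**Lemma 13.** *Let $\epsilon=0.701$, $0\le\chi\le\sigma$ and $L=2\epsilon\cos\chi$.*

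(i) *$f(P_0,\chi)>L/2$.*

(ii) *If $109^\circ\le P_b<6\sigma-\chi$ and $109^\circ\le P_c<6\sigma+\chi$, then $g(P_b,-\chi)+g(P_c,\chi)>2L+0.035$.*

The proof is in Appendix A.2.

**Proposition 14.** *For $d=2$ and $\epsilon=0.701$, every available candidate of least weight is an edge.*

*Proof.* Take arm points $p_b,p_c$ of radius $1$ at $b,c$, on the same side of the line $bc$ if possible. Put $P_b=\angle p_bbc$ and $P_c=\angle p_ccb$.

*Case 1: they are on the same side.* Lemma 12 and (7) give $(P_b+P_c)/2>P_0$. Since $P_0>71^\circ+2\sigma$, Lemma 9(i) shows that one of the two edges on the other side is short.

Choose $P_b'\in[109^\circ,P_b]$ and $P_c'\in[109^\circ,P_c]$ with mean $P_0$. Apply Lemma 9(ii) at $b$ and $c$ with
$$\kappa_b=\frac{P_b'-2\sigma-\chi}4=\kappa-\delta,\qquad\kappa_c=\frac{P_c'-2\sigma-\chi}4=\kappa+\delta.$$
Here $4\kappa=P_0-2\sigma-\chi$ and $|\delta|<2.6^\circ$. We obtain points $m_b,m_c$ whose discs are disjoint by Lemma 12. The sum of their radii is $\frac4\epsilon\sin\kappa\cos\delta$.

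Assume that they lie above the line, and rotate them as described. Then
$$m_c-m_b=L+2\sin\kappa_c\,e^{i(\sigma+\chi+3\kappa_c)}+2\sin\kappa_b\,e^{-i(\sigma+\chi+3\kappa_b)}=L+Ue^{4i\delta}-Ve^{2i\delta},$$
where $U=2\sin(P_0-\sigma)$ and $V=2\sin\frac{P_0+\chi}2$. With $K=L+U$, this gives
$$|m_bm_c|^2=(K\cos2\delta-V)^2+(U-L)^2\sin^22\delta.$$
Put $D=K-V$ and $s=\sin^2\delta$. Then
$$|m_bm_c|^2-D^2\cos^2\delta=s\left[D^2-4DK+4sK^2+4(1-s)(U-L)^2\right].$$
We have $3.2<K<3.5$, $1.2<D<K$, $|U-L|<0.7$ and $s<0.003$. So the bracket is less than $-11+0.2+2<0$, and $|m_bm_c|\le D\cos\delta$. But Lemma 13(i) gives
$$D=\frac4\epsilon\sin\kappa+L-2f(P_0,\chi)<\frac4\epsilon\sin\kappa.$$
Hence the discs meet, a contradiction.

*Case 2: they cannot be chosen on the same side.* Then $b$ and $c$ both have short edges. These are in $G$ and lie on opposite sides of the line. As the weight is finite, $\chi_b+\chi_c\le0$. We may assume $\chi_b\le\chi_c$, and then $\chi_b\le-\chi$.

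Apply Lemma 9(ii) with $\chi'=-\chi$ at $b$ and $\chi'=\chi$ at $c$, taking
$$4\kappa_b=P_b-2\sigma+\chi,\qquad4\kappa_c=P_c-2\sigma-\chi.$$
We obtain points $m_b,m_c$, together with the bounds $P_b<6\sigma-\chi$ and $P_c<6\sigma+\chi$. It follows that $\chi<14.11^\circ$, that $P_b,P_c<137.22^\circ$, and that $\kappa_b,\kappa_c>13.46^\circ$. By Lemma 12, $B(p_b)$ is disjoint from $B(m_c)$, and $B(p_c)$ is disjoint from $B(m_b)$. In each pair the radii sum to more than $1.66$.

Rotate $m_b$ and $m_c$ as before. For $\kappa=\kappa_b$ or $\kappa_c$, the resulting angle in (3) lies between $83^\circ$ and $91.52^\circ+\kappa$. So the distances of $m_b,m_c$ from the line $bc$ lie between $2\sin13.46^\circ\cos14.98^\circ>0.449$ and $0.701$. Those of $p_b,p_c$ lie between $0.476$ and $0.663$.

In each pair, the ordinates of the centers thus differ by at most $0.225$. Since $1.66-\sqrt{1.66^2-0.225^2}<0.016$, the abscissas differ by more than the sum of the radii minus $0.016$. That is,
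$$L+0.016>1+\epsilon\cos P_b+f(P_c,\chi),\qquad L+0.016>1+\epsilon\cos P_c+f(P_b,-\chi).$$
The sum of these inequalities contradicts Lemma 13(ii). ∎

By induction, Lemma 8 and Propositions 11 and 14 show that each of the $n$ steps of the algorithm adds a new edge of $G_{\mathcal C}(\mathcal S)$. This proves Theorem 1.

## 4 Counterexamples to reconstruction for ε = 0.702 and ε = 0.683

**Theorem 15.** *Let $\epsilon=0.702$ if $d=2$, and $\epsilon=0.683$ if $d\ge3$. Some finite set $\mathcal S\subset\mathbb R^d$ is an $\epsilon$-sample of two unions of closed curves $\mathcal C,\mathcal C'$ with $G_{\mathcal C}(\mathcal S)\ne G_{\mathcal C'}(\mathcal S)$.*

Embedding $\mathbb R^3$ in $\mathbb R^d$ does not change local feature sizes, so it is enough to treat $d=2$ and $d=3$. As in [2], the two curves will traverse a common edge along mirror-image arcs and then part ways. We arrange $2k$ such branchings in a ring.

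Regard $\mathbb R^2$ as the plane $z=0$ in $\mathbb R^3$, and measure azimuth around the $z$-axis. The parameters are as follows.

| $d$ | $k$ | $R$ | $e$ | $T$ | $N$ |
|---|---|---|---|---|---|
| 2 | 4 | 1.417 | 0.0644 | $(0,1,0)$ | $(1,0,0)$ |
| 3 | 6 | 2.0945 | 0 | $(0,\sqrt{35},1)/6$ | $(6,-1,\sqrt{35})/\sqrt{72}$ |

Let $p=(R,0,0)$, and write $(X,Y)$ for $p+XT+YN$. We define a $C^1$ curve $\Gamma$ in this plane, and denote its tangent angle by $\theta$. It runs straight from $(0,0)$ to $(e,0)$, and then follows the unit circle
$$\gamma(\theta)=(e+\sin\theta,\ 1-\cos\theta).$$
Let $W$ be the plane through the $z$-axis at azimuth $90^\circ/k$. It meets the circle at $b=\gamma(\theta_m-\alpha)$ and $a=\gamma(\theta_m+\alpha)$. Put $m=\gamma(\theta_m)$. The values are given below, together with two radii $\lambda_p,\lambda_m$ chosen so that $|pb|<\epsilon\lambda_p$ and $|mb|<\epsilon\lambda_m$.

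| $d$ | $\theta_m$ | $\alpha$ | $\lvert pb\rvert$ | $\lvert mb\rvert$ | $\lambda_p$ | $\lambda_m$ |
|---|---|---|---|---|---|---|
| 2 | $67.5^\circ$ | $30.066^\circ$ | $<0.70309$ | $<0.51876$ | 1.0016 | 0.7392 |
| 3 | $72.689^\circ$ | $32.758^\circ$ | $<0.68290$ | $<0.56399$ | 1 | 0.8258 |

Define the acute angle $\beta$ by $2\cos\beta=1+\cos\alpha$. From $a$, the curve $\Gamma$ follows two arcs of unit circles. Along the first, $\theta$ decreases to $\theta_m-\beta$, and along the second it increases to $\theta_m$. By the choice of $\beta$, the curve is then back on the line $ba$, at a point $a'$. It continues along this line as a ray. We call the part of $\Gamma$ from $a$ onward its *tail*. On the tail, $46^\circ<\theta<98^\circ$ for $d=2$, and $49^\circ<\theta<106^\circ$ for $d=3$.

The half-turn about the $x$-axis maps $(X,Y)$ to $p-XT+YN'$. Here $N'=N$ for $d=2$, while $T,N,N'$ are orthonormal for $d=3$. Together with its image, $\Gamma$ forms an embedded $C^1$ curve $\Sigma$ of curvature at most $1$. The $k$ rotations of $\Sigma$ about the $z$-axis through multiples of $360^\circ/k$ are called *strands*.

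**Lemma 16.** *A point at distance less than $1$ from $\Sigma$ has a unique closest point on $\Sigma$.*

**Lemma 17.** *Let $x$ satisfy $|xp|<\lambda_p$ or $|xm|<\lambda_m$, or lie at distance less than $1$ from the tail. Then $x$ has a unique closest point on $\Sigma$, and is strictly closer to $\Sigma$ than to any other strand.*

Both lemmas are proved in Appendix A.3.

*Proof of Theorem 15.* Every point of $\Gamma$ satisfies the hypothesis of Lemma 17, so the strands are disjoint. Let $\mathcal K$ be their union. Let $\mathcal S_0$ be the orbit of $\{b,a,a'\}$ under the group generated by the rotations and the half-turn. For $\mathcal K$, Lemma 17 gives $\operatorname{lfs}(p)\ge\lambda_p$, $\operatorname{lfs}(m)\ge\lambda_m$, and $\operatorname{lfs}\ge1$ on the tail.

Along $[b,p]$ the tangent turns by less than $40^\circ$, so the distance from $b$ grows at a rate of at least $\cos40^\circ>\epsilon$. For $y\in[b,p]$ we therefore have
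$$\operatorname{lfs}(y)\ge\lambda_p-|yp|>|pb|/\epsilon-|yp|\ge|yb|/\epsilon.$$
The same argument applies to the arcs from $b$ to $m$ and from $a$ to $m$.

The arc $[a,a']$ has total turning $\alpha+2\beta<79^\circ$. Its first $39.9^\circ$ lie on one circle, within $2\sin19.95^\circ<0.683$ of $a$. The rest has length less than $0.683$. By symmetry, the sampling condition thus holds on all of $\mathcal K$ except the rays.

The reflection $\rho$ in $W$ normalizes our group, and it fixes $b,a,a'$ and the ray of $\Gamma$. So $\rho\mathcal K$ has the same rays as $\mathcal K$, contains $\rho\mathcal S_0=\mathcal S_0$, and also satisfies the sampling condition off the rays.

Cut off the $2k$ rays at a large sphere. Join their ends in consecutive pairs by disjoint smooth arcs outside the sphere, tangent to the rays. Using the same arcs for $\mathcal K$ and $\rho\mathcal K$, we obtain $\mathcal C$ and $\mathcal C'$. The estimates above are unaffected. Both unions are compact and $C^{1,1}$, so their local feature sizes have a positive lower bound. Adding to $\mathcal S_0$ a sufficiently dense finite subset of the rays and joining arcs gives a common $\epsilon$-sample $\mathcal S$.

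Let $b'$ be the image of $b$ under the half-turn. The neighbors of $b$ are $a$ and $b'$ on $\mathcal C$, but $a$ and $\rho(b')\ne b'$ on $\mathcal C'$. ∎

## 5 Discussion

The exact values of $\epsilon_d$ remain open. In the planar example, the eight branching points form a regular octagon, and both disjointness conditions in Case 1 of Proposition 14 are nearly tight. It seems plausible that an optimized octagon is extremal, but we have not proved this.

For $d\ge3$, Proposition 11 uses only one end of the wrong candidate, so there may be room for an argument that uses both. We also do not know whether $\epsilon_d$ is the same for all $d\ge3$.

## A Technical proofs

### A.1 Proof of Lemma 10

Regard $\chi$ and $\ln L$ as independent variables in (5). Evaluation at five points gives the following table, with angles in degrees.

| $\chi$ | $L$ | $\Theta_1$ | $\kappa$ | $\ell$ | $\Theta_2$ | $E$ |
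|---|---|---|---|---|---|---|
| 0 | 1.3502 | 114.342 | 18.723 | 1.4196 | 108.31 | 4.2 |
| 5 | 1.3502 | 114.342 | 17.473 | 1.5177 | 104.01 | 1.15 |
| 12 | 1.3214 | 116.150 | 16.175 | 1.6009 | 99.88 | 0.13 |
| 16 | 1.2986 | 117.519 | 15.517 | 1.6382 | 97.83 | 0.11 |
| 20 | 1.2695 | 119.196 | 14.937 | 1.6623 | 96.43 | 0.97 |

Join these points by a polygonal path in the $(\chi,\ln L)$-plane. Its four segments lie above the tangents to the concave curve $\ln L=\ln(1.35\cos\chi)$ at $\chi=0^\circ,10^\circ,14^\circ,18^\circ$, respectively, as one checks at their ends. So the path lies above that curve.

For arguments greater than $1$, each $\Theta_j$ is a decreasing concave function of the logarithm $u$ of its argument, wherever it is defined. Indeed, the expression inside the arccosine is a positive combination of $e^u$ and $e^{-u}$, increasing for $u>0$, and $\arccos$ is decreasing and concave on $[0,1]$.

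It follows in turn that, along each segment, $\kappa$ is concave and positive, $\ln\ell=\ln L-\ln\sin\kappa+\text{const}$ is convex, and $E$ is concave. So $\kappa>0$, $\ell<1.67$ and $E>0$ on the whole path.

Decreasing $L$ with $\chi$ fixed increases $\kappa$, decreases $\ell$, and increases $E$. Throughout, $L\ge1.2695$ and $\kappa<20^\circ$, so $\ell>1.2$. This proves the last three assertions.

For the first, note that $1.27<L\le1.35$. If $L\ge1.2986$, the left side is less than $117.6^\circ$ and the right side is greater than $117.8^\circ$. Otherwise, the left side is less than $119.2^\circ$ and the right side is greater than $119.7^\circ$. ∎

### A.2 Proof of Lemma 13

Write $\kappa=(P-2\sigma-\chi')/4$. At all arguments of $f$ used below, we have $P\ge109^\circ$, $0<\kappa<\sigma$ and $(P+\chi')/2<76^\circ$. Hence
$$\frac{\partial f}{\partial P}=\frac{\cos\kappa}{2\epsilon}+\frac12\cos\frac{P+\chi'}2-\cos(P-\sigma)>0.668+0.12-0.027>\epsilon.\tag{8}$$

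(i) Let $F(\chi)=f(P_0(\chi),\chi)-\epsilon\cos\chi$. The function $P_0$ is convex, and $0\le P_0'=\sin\chi/\sin P_0<0.41$. Differentiating twice,
$$F''=\frac{\partial f}{\partial P}P_0''-\frac{\sin\kappa}{8\epsilon}(1-P_0')^2-\frac{(1+P_0')^2}4\sin\frac{P_0+\chi}2+(P_0')^2\sin(P_0-\sigma)+\epsilon\cos\chi.$$
This is greater than $-1/16-1.41^2/4+0.65>0$, so $F$ is convex. We evaluate it at three points.

| $\chi$ | $P_0$ | $F$ |
|---|---|---|
| $15^\circ$ | $117.42633^\circ$ | 0.000334 |
| $15.5^\circ$ | $117.57460^\circ$ | 0.000301 |
| $16^\circ$ | $117.72782^\circ$ | 0.000383 |

The middle value is the smallest, so convexity gives $F>0.0003$ outside $[15^\circ,16^\circ]$. Inside this interval, extending the two secants gives $F\ge2F(15.5^\circ)-F(16^\circ)>0.0002$.

(ii) By (8), $g$ increases with $P$, so we may take $P_b=P_c=109^\circ$. The addition formula for the sine gives
$$g(109^\circ,-\chi)+g(109^\circ,\chi)\ge2g(109^\circ,0)-2\left(1-\cos\frac\chi4\right)-2\left(1-\cos\frac\chi2\right).$$
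Since $g(109^\circ,0)\approx1.41997$, the right side exceeds $2.8399-\frac5{16}\chi^2$. On the other hand, $2L=2.804\cos\chi\le2.804-\chi^2$. ∎

### A.3 Proofs of Lemmas 16 and 17

*Proof of Lemma 16.* We first claim that two points at arc length at least $\pi$ along $\Sigma$ are at distance at least $2$. For arc length exactly $\pi$, projection to the tangent at the middle gives distance at least $\int_{-\pi/2}^{\pi/2}\cos t\,dt=2$. The two rays diverge. So if the claim fails, there is a closest such pair, and its chord is normal to $\Sigma$ at both ends.

If both points lie on the same half of $\Sigma$, their tangents are parallel. Then all tangent angles between them lie in $(46^\circ,106^\circ)$, and the chord cannot be normal.

Otherwise, let the points have coordinates $(X_i,Y_i)$ and tangent angles $\theta_i$ in their respective halves, with $Y_2\ge Y_1$. Normality at the second point says
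$$(X_1+X_2)\cos\theta_2+(Y_2-Y_1\,N\cdot N')\sin\theta_2=0.$$
So $\theta_2\ge90^\circ$, and hence $Y_2\ge1$. For $d=3$ we get $\tan(\theta_2-90^\circ)=Y_2/(X_1+X_2)>1/2$, contradicting $\theta_2<106^\circ$. For $d=2$ the tangent lines are parallel, so $\theta_1=180^\circ-\theta_2>82^\circ$. Then $X_1,X_2\ge e+2\sin82^\circ-1>1$, so the distance exceeds $2$. This proves the claim.

Now suppose $x$ has two closest points on $\Sigma$, at distance less than $1$ from $x$. They are joined by a unit-speed subarc $z(t)$, $|t|\le\tau$, with $\tau<\pi/2$. The function $u=(|z-x|^2-1)/2$ satisfies $u''\ge1-|z-x|\ge-u$ and $u'(\pm\tau)=0$. Hence
$$0\le\int_{-\tau}^{\tau}(u''+u)\cos t\,dt=\big(u(\tau)+u(-\tau)\big)\sin\tau<0,$$
a contradiction. ∎

*Proof of Lemma 17 for $d=2$.* Let $Q$ be the open sector of azimuths between $-45^\circ$ and $45^\circ$. The distance to its boundary is $R/\sqrt2>1.0019$ at $p$. At $\gamma(\theta)$ it is
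$$(R+1-e)/\sqrt2-\cos(\theta-45^\circ).$$
This is always positive, greater than $0.7396$ at $m$, and greater than $1.05$ at $a$. The distance increases along the tail, where $\theta>45^\circ$. So $Q$ contains both $\Sigma$ and $x$. The other strands are obtained from $\Sigma$ by successive reflections in the two diagonals, so $x$ is strictly closer to $\Sigma$ than to them.

By Lemma 16, it remains to prove uniqueness when $|xp|<\lambda_p$ and $x$ has distance at least $1$ from $\Sigma$. Write $x=(X_0,Y_0)$, where we may assume $X_0\ge0$. Since $\lambda_p^2<1+e^2$, we have $X_0<e$; otherwise $x$ would be at distance less than $1$ from $(e,0)$. Hence $|Y_0|\ge1$.

We show that $(X_0,0)$ is the only closest point. This is clear if $Y_0<0$. Otherwise write $x=(e-s,1+t)$ with $s>0$ and $t\ge0$. The inequality $|xp|^2<1+e^2$ gives $t\le es$.

Every point $y=(X,Y)$ of $\Gamma$ beyond $(e,0)$ satisfies $X-e\ge eY$. Indeed, on the circle, the chord from $(e,0)$ has slope angle less than $49^\circ$. On $[a,a']$ we have $X-e>0.98$ and $Y<2.5$, and the ray has slope angle $67.5^\circ$. By Lemma 16, $y$ is also outside the open unit disc tangent at $(e,0)$, so $(X-e)^2+(Y-1)^2\ge1$. Therefore
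$$|xy|^2\ge(1+t)^2+s^2+2s(X-e)-2tY>(1+t)^2.$$
The mirror image of $y$ on the other half of $\Sigma$ is no closer to $x$. ∎

*Proof of Lemma 17 for $d=3$.* Uniqueness on $\Sigma$ follows from Lemma 16. The point $x$ lies in an open ball with center $o\in\Gamma$ and radius $\lambda\le1$. Any set at distance at least $2\lambda$ from $o$ is farther from $x$ than $\Sigma$ is. This disposes of all but one circular arc, which we treat last.

*Distant halves.* The curve $\Gamma$ stays at distance at least $R>2$ from the $z$-axis, and its azimuth lies in $[0^\circ,18.5^\circ]$. On the circle, the upper bound amounts to $0.9860\sin\theta-0.3544(1-\cos\theta)\le0.7008$, and the left side is at most $0.694$. On the tail the azimuth is at most $15^\circ$.

Let $H$ be the half-turn about the horizontal axis at azimuth $30^\circ$. Then $H\Gamma$ is half of a neighboring strand. All remaining halves of the other strands have azimuth in $[60^\circ,318.5^\circ]$. The distance from $(X,Y)$ to that region is at least the smaller of
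$$1.8139-0.4930X+0.6713Y\qquad\text{and}\qquad1.3879+0.7385X+0.3803Y.$$
Both exceed $1.8>2\lambda_m$ at $m$. Both exceed $2$ at $a$ and increase along the tail.

For $o=p$, the halves with azimuth in $[60^\circ,300^\circ]$ have distance at least $R$. The one remaining half is the image of $H\Gamma$ under the half-turn preserving $p$ and $\Sigma$. So in all cases we need only consider $H\Gamma$.

*Tails.* Use coordinates with origin $p$ and basis $T,N,N'$. Then $H$ sends $(X,Y,0)$ to $\tilde p+X\tilde T+Y\tilde N$, where
$$\begin{aligned}\tilde p&\approx(1.78852,\,-0.95429,\,-0.52675),\\ \tilde T&\approx(-0.51389,\,0.54571,\,0.66191),\\ \tilde N&\approx(0.54571,\,-0.38739,\,0.74306).\end{aligned}$$
Consider the inner product with the unit vector $(-0.28,0.96,0)$. It exceeds $0.94$ at $a$ and increases along the tail. At $H(X,Y,0)$ it is approximately
$$-1.4169+0.6678X-0.5247Y.$$
This is less than $-1.09$ on the circle. It is less than $-1.1$ on $[a,a']$, where $X<1.4$ and $Y>1.26$, and it decreases along the ray. So the tail has distance greater than $2$ from $H\Gamma$. Applying $H$, the tail of $H\Gamma$ has distance greater than $2$ from $\Gamma$.

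*The circular arc.* It remains to compare the balls at $p$ and $m$ with the points $z=H\gamma(\theta)$. For any $y\in\Gamma$ and $\mu>0$,
$$|xz|^2-|xy|^2\ge|oz|^2-|oy|^2-2\lambda|yz|\ge|oz|^2-|oy|^2-\mu|yz|^2-\lambda^2/\mu.$$
We choose $y$ and $\mu$ as follows.

| $o$ | $\lambda$ | $y$ | $\mu$ | right-hand side |
|---|---|---|---|---|
| $p$ | 1 | $\gamma(27^\circ)$ | 0.72 | $1.8743-1.2519\sin\theta-1.3904\cos\theta$ |
| $m$ | 0.8258 | $\gamma(56^\circ)$ | 0.6 | $2.0137-1.4388\sin\theta-1.4037\cos\theta$ |

The trigonometric parts have amplitudes $1.8709$ and $2.0101$. Both expressions therefore exceed $0.003$ for all $\theta$, so $x$ is strictly closer to $y$ than to $z$. ∎
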